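\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{An elementary proof of the uniform approximation of the Jacobi ensemble by roots of Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\lambda_1<\dots<\lambda_n$ have a density proportional to
$$\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^n(2-\lambda_i)^a(2+\lambda_i)^b I_{(-2,2)}(\lambda_i)$$
$(a,b>-1,\ \beta>0)$. Dette and Nagel (2009) showed that for large $a+b$ these points are uniformly close to the roots $x_1<\dots<x_n$ of a Jacobi polynomial. Their proof, and the later refinement by Huang and Harrow (2022), rest on a tridiagonal matrix model. We give a short proof which needs only the differential equation of the Jacobi polynomials, one integration by parts and the convexity of a function of one variable. It covers all values of the parameters and bounds the probability that $\max_j|\lambda_j-x_j|>\varepsilon$ by $2n\exp\{-(a+b+2)\varepsilon^2/192\}$.
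\end{abstract}

\section{Introduction}

The Jacobi ensemble is the probability distribution with density
\begin{equation}\label{1.1}
f(\lambda)=C\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^n(2-\lambda_i)^a(2+\lambda_i)^b I_{(-2,2)}(\lambda_i)
\qquad (a,b>-1,\ \beta>0).
\end{equation}
For $\beta=1$ it describes the eigenvalues on which the tests of multivariate analysis of variance are based [see Muirhead (1982)]. For general $\beta$ it is the Gibbs law of $n$ repelling charges on an interval, and Killip and Nenciu (2004) realized it as the eigenvalue distribution of a tridiagonal matrix built from independent Beta variables.

Following work of Dette and Imhof (2007) on the Hermite and Laguerre ensembles, Dette and Nagel (2009) compared the ordered eigenvalues $\lambda_j^{(n)}$ with the ordered roots $x_j^{(n)}$ of the Jacobi polynomial $P_n^{((2a+2)/\beta-1,(2b+2)/\beta-1)}(x/2)$. Their main result (Theorem 2.1 of that paper) states that for $\varepsilon\in(0,1]$
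\begin{equation}\label{1.2}
P\Bigl(\max_{1\le j\le n}|\lambda_j^{(n)}-x_j^{(n)}|>\varepsilon\Bigr)
\le 4(2n-1)\exp\bigl\{(\log(1+\tau)-\tau)(a+b+2)\bigr\},
\end{equation}
where $\tau=\varepsilon^2/(648+2\varepsilon^2)$. From this they obtained an almost sure approximation of order $\{\log n/(a+b)\}^{1/4}$. The proof has four ingredients: the model of Killip and Nenciu, a calculation with contiguous relations which identifies the spectrum of the matrix formed from the means of the Beta variables, a perturbation bound for eigenvalues, and a tail bound for the Beta distribution. Huang and Harrow (2022) gave the simplest proof known to us. They streamlined and sharpened the last two steps, which improves the order of the exponent from $(a+b+2)\varepsilon^4$ to $(a+b+2)\varepsilon^2$, with unspecified constants. The first two steps are quoted in their paper from the earlier work.

The present paper proves (\ref{1.2}) directly from the density (\ref{1.1}), with none of the four ingredients. An integration by parts shows that the forces acting on the random points balance on average. At the roots they balance exactly. Since both configurations are ordered, the two relations can be compared pair by pair, and the interaction drops out. What remains is an inequality in one variable. The argument also gives the exponent of Huang and Harrow, with explicit constants.

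The tools have a long history. The equilibrium property of the roots is due to Stieltjes [see Szeg\"o (1975), Section 6.7], and Hermann and Voit (2021) combined it with the density (\ref{1.1}) to prove a central limit theorem for fixed $n$ and large parameters. Integration by parts against this density goes back at least to Aomoto (1987), and it underlies the loop equations for $\beta$-ensembles [see Johansson (1998)]. Deriving concentration from identities of this kind is in the spirit of Stein's method [see Chatterjee (2007)]. The monotonicity of the repulsion between ordered particles is a standard device in the study of Dyson's Brownian motion [see Rogers and Shi (1993), C\'epa and L\'epingle (1997)]. Our contribution is the test function used below, together with the comparison (\ref{2.7}), a weighted form of this monotonicity which allows negative exponents $a$ and $b$.

Section 2 contains the proof of (\ref{1.2}) and of the almost sure approximation. In Section 3 we note the consequence for the empirical spectral distribution. The relation of Stieltjes is derived in the Appendix.

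\section{Uniform approximation of the eigenvalues}

For $\gamma,\delta>-1$ let $P_n^{(\gamma,\delta)}$ be the Jacobi polynomial of degree $n$, orthogonal with respect to the weight $(1-t)^\gamma(1+t)^\delta$ on $(-1,1)$. We use three textbook facts [see Szeg\"o (1975), Theorem 3.3.1, equation (4.1.3) and Theorem 4.2.1]. The roots of $P_n^{(\gamma,\delta)}$ are simple and lie in $(-1,1)$, we have $P_n^{(\gamma,\delta)}(-t)=(-1)^nP_n^{(\delta,\gamma)}(t)$, and $Q=P_n^{(\gamma,\delta)}$ satisfies
\begin{equation}\label{2.1}
(1-t^2)Q''+\{\delta-\gamma-(\gamma+\delta+2)t\}Q'+n(n+\gamma+\delta+1)Q=0 .
\end{equation}

\bigskip

{\bf Theorem 2.1.} {\it Let $n\ge1$, $a,b>-1$, $\beta>0$ and $N=a+b+2$. Let $\lambda_1^{(n)}\le\dots\le\lambda_n^{(n)}$ be the ordered points of the ensemble (\ref{1.1}), and let $x_1^{(n)}<\dots<x_n^{(n)}$ be the roots of
$$P_n^{(\frac{2a+2}{\beta}-1,\frac{2b+2}{\beta}-1)}(\tfrac12x).$$
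Then
\begin{equation}\label{2.2}
\E\sum_{j=1}^n\exp\Bigl\{\frac{N}{192}\bigl(\lambda_j^{(n)}-x_j^{(n)}\bigr)^2\Bigr\}\le 2n ,
\end{equation}
and for every $\varepsilon>0$
\begin{equation}\label{2.3}
P\Bigl(\max_{1\le j\le n}|\lambda_j^{(n)}-x_j^{(n)}|>\varepsilon\Bigr)\le 2n\exp\Bigl\{-\frac{N\varepsilon^2}{192}\Bigr\}.
\end{equation}
In particular, (\ref{1.2}) holds.}

\bigskip

{\bf Proof of Theorem 2.1.} Put $p=b+1$ and $q=a+1$, so that $p,q>0$ and $N=p+q$. We pass to the unit interval by setting
$$y_i=\frac{2+\lambda_i^{(n)}}{4},\qquad z_i=\frac{2+x_i^{(n)}}{4},\qquad u_i=y_i-z_i .$$
On the simplex $0=y_0<y_1<\dots<y_n<y_{n+1}=1$ the vector $(y_1,\dots,y_n)$ has a density $\rho$ proportional to $\prod_{j<i}(y_i-y_j)^\beta\prod_i y_i^{p-1}(1-y_i)^{q-1}$. By Lemma A.1 in the Appendix, the roots satisfy
\begin{equation}\label{2.4}
\beta\sum_{j\ne i}\frac1{z_i-z_j}=\frac q{1-z_i}-\frac p{z_i}\qquad(i=1,\dots,n).
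\end{equation}

Let $c=N/12$, and define $\Psi(u)=e^{cu^2}-1$ for $u>0$ and $\Psi(u)=0$ for $u\le0$. This function is convex and continuously differentiable. Differentiation and the inequality $se^s\ge e^s-1$ give
\begin{equation}\label{2.5}
\Psi''(u)=2c\bigl(I\{u>0\}+\Psi(u)+u\Psi'(u)\bigr)\quad(u\ne0),\qquad u\Psi'(u)\ge2\Psi(u).
\end{equation}
We write
$$\psi_i=\Psi'(u_i),\qquad g_i=(1-y_i)\psi_i,\qquad h_i=g_i+\Psi(u_i).$$
These quantities are nonnegative and bounded, and they vanish for $y_i\le z_i$.

\medskip

{\it Step 1: integration by parts.} As a function of $y_i\in(y_{i-1},y_{i+1})$, the product $g_i\rho$ is continuous, and smooth except at $z_i$. It tends to $0$ at both ends of this interval: at a neighbouring point because $\beta>0$, at $1$ because it contains the factor $(1-y_i)^q$, and at $0$ because $g_i$ vanishes near $0$. Its derivative is
\begin{equation}\label{2.6}
\frac{\partial(g_i\rho)}{\partial y_i}=\Bigl\{(1-y_i)\Psi''(u_i)-q\psi_i+(p-1)\frac{g_i}{y_i}+\beta\sum_{j\ne i}\frac{g_i}{y_i-y_j}\Bigr\}\rho .
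\end{equation}
The first three terms in braces are bounded. Moreover, $g_iy_i^{p-1}(1-y_i)^{q-1}$ is bounded, so $g_i\rho/|y_i-y_j|$ is at most a constant times $|y_i-y_j|^{\beta-1}\prod_{k\ne i}y_k^{p-1}(1-y_k)^{q-1}$, which is integrable (integrate over $y_i$ first). By Fubini's theorem the expression in braces therefore has expectation $0$.

\medskip

{\it Step 2: comparison with the roots.} Let $j<i$. Since $\Psi'$ is nondecreasing, $\psi_i-\psi_j$ is zero or has the sign of $u_i-u_j=(y_i-y_j)-(z_i-z_j)$. Both spacings are positive, so replacing $y_i-y_j$ by $z_i-z_j$ cannot decrease the quotient $(\psi_i-\psi_j)/(y_i-y_j)$. Hence
\begin{equation}\label{2.7}
\begin{aligned}
\frac{g_i-g_j}{y_i-y_j}&=(1-y_i)\frac{\psi_i-\psi_j}{y_i-y_j}-\psi_j
\ \le\ (1-y_i)\frac{\psi_i-\psi_j}{z_i-z_j}-\psi_j\\
&=\frac{g_i-g_j+\psi_j(u_i-u_j)}{z_i-z_j}\ \le\ \frac{h_i-h_j}{z_i-z_j},
\end{aligned}
\end{equation}
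where the last step is the tangent line inequality $\psi_j(u_i-u_j)\le\Psi(u_i)-\Psi(u_j)$. Summing over all pairs and using (\ref{2.4}) yields
$$\beta\sum_{i}\sum_{j\ne i}\frac{g_i}{y_i-y_j}\le\beta\sum_{i}\sum_{j\ne i}\frac{h_i}{z_i-z_j}=\sum_i h_i\Bigl(\frac q{1-z_i}-\frac p{z_i}\Bigr).$$
Now sum the identities of Step 1 over $i$, insert this bound, and use $(p-1)g_i/y_i\le pg_i/y_i$. The result is
\begin{equation}\label{2.8}
\E\sum_i\Bigl\{p\Bigl(\frac{h_i}{z_i}-\frac{g_i}{y_i}\Bigr)+q\Bigl(\psi_i-\frac{h_i}{1-z_i}\Bigr)\Bigr\}\le\E\sum_i(1-y_i)\Psi''(u_i).
\end{equation}

\medskip

{\it Step 3: an estimate in one variable.} Let $A_i=\Psi(u_i)+u_ig_i$, which is bounded and satisfies $A_i\ge\Psi(u_i)\ge0$. From $0<y_i,z_i<1$ and (\ref{2.5}) we get
\begin{align*}
\frac{h_i}{z_i}-\frac{g_i}{y_i}&=\frac{\Psi(u_i)}{z_i}+\frac{u_ig_i}{y_iz_i}\ge A_i,\\
\psi_i-\frac{h_i}{1-z_i}&=\frac{u_i\psi_i-\Psi(u_i)}{1-z_i}\ge\frac{\Psi(u_i)+u_i\psi_i}{3}\ge\frac{A_i}3,\\
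(1-y_i)\Psi''(u_i)&\le2c\bigl(I\{u_i>0\}+A_i\bigr).
\end{align*}
As $(p+q)/3=4c$, inequality (\ref{2.8}) gives $4c\,\E\sum_iA_i\le2c\sum_iP(u_i>0)+2c\,\E\sum_iA_i$. Consequently
$$\E\sum_i\Psi(u_i)\le\E\sum_iA_i\le\sum_iP(u_i>0).$$

The reflection $\lambda\mapsto-\lambda$ interchanges $a$ and $b$, both in the ensemble and in the polynomial, and turns $u_i$ into $-u_{n+1-i}$. So we also have $\E\sum_i\Psi(-u_i)\le\sum_iP(u_i<0)$. Adding the two bounds gives $\E\sum_i(e^{cu_i^2}-1)\le n$. This is (\ref{2.2}), because $cu_i^2=N(\lambda_i^{(n)}-x_i^{(n)})^2/192$. Markov's inequality yields (\ref{2.3}). Finally, (\ref{1.2}) follows from $2n\le4(2n-1)$ and $\log(1+\tau)-\tau\ge-\tau\ge-\varepsilon^2/192$. \hfill $\Box$

\bigskip

We next let the parameters depend on $n$. The ensembles for different $n$ are defined on one probability space, with arbitrary dependence between them. The following statement contains Theorem 2.2 of Dette and Nagel (2009), and their growth condition $(a_n+b_n)/\log n\to\infty$ is not needed for it. The improved rate can also be read off from the bound of Huang and Harrow (2022).

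\bigskip

{\bf Theorem 2.2.} {\it In Theorem 2.1 let $a=a_n$, $b=b_n$, $\beta=\beta_n$, and put $N_n=a_n+b_n+2$ and $T_n=\max_{1\le j\le n}|\lambda_j^{(n)}-x_j^{(n)}|$. There is an a.s.\ finite random variable $S$ such that for all $n\ge2$
\begin{equation}\label{2.9}
T_n\le\Bigl(\frac{\log n}{N_n}\Bigr)^{1/2}S .
\end{equation}
In particular, $T_n\le2S^{1/2}\{\log n/(a_n+b_n)\}^{1/4}$ whenever $n\ge2$ and $a_n+b_n>0$. If $\liminf_{n\to\infty}(a_n+b_n)/n>0$, then there is an a.s.\ finite $S'$ with $T_n\le(\log n/n)^{1/2}S'\le(\log n/n)^{1/4}S'$ for all $n\ge2$.}

\bigskip

{\bf Proof.} By (\ref{2.2}) the random variable $V=\sum_{n\ge2}n^{-3}\exp(N_nT_n^2/192)$ has a finite mean, so it is a.s.\ finite. Each term of the series is at most $V$, and hence for $n\ge2$
$$\frac{N_nT_n^2}{192}\le3\log n+\log V\le(3+2V)\log n .$$
This is (\ref{2.9}) with $S^2=192(3+2V)$. For the second assertion, note that $N_n>a_n+b_n$ and that $T_n\le4$ implies $T_n\le2T_n^{1/2}$. Under the last hypothesis $\kappa=\inf_nN_n/n$ is positive, and we take $S'=\kappa^{-1/2}S$. \hfill $\Box$

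\section{The limiting spectral distribution}

Let $F_n^J$ and $F_n^P$ be the empirical distribution functions of the eigenvalues $\lambda_j^{(n)}$ and of the roots $x_j^{(n)}$, respectively. Dette and Nagel (2009) derive their limit laws from a principle which transfers limits of $F_n^P$ to $F_n^J$ (their Theorem 3.1). For a scaling sequence $s_n$ they assume that $(a_n+b_n)/\log n$ and $s_n^4(a_n+b_n)/\log n$ both tend to infinity. Together these conditions imply the single condition below. The possibility of such an improvement was pointed out by Huang and Harrow (2022).

\bigskip

{\bf Theorem 3.1.} {\it Let $s_n>0$ and $m_n$ be real sequences with $s_n^2N_n/\log n\to\infty$, and let $F$ be a distribution function. If $F_n^P(s_n\xi+m_n)\to F(\xi)$ at all continuity points $\xi$ of $F$, then almost surely $F_n^J(s_n\xi+m_n)\to F(\xi)$ at all these points.}

\bigskip

{\bf Proof.} By (\ref{2.9}) we have $T_n/s_n\to0$ almost surely. On this event, for each $\eta>0$ and all large $n$,
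$$F_n^P(s_n(\xi-\eta)+m_n)\le F_n^J(s_n\xi+m_n)\le F_n^P(s_n(\xi+\eta)+m_n).$$
Let $n\to\infty$, and then let $\eta\to0$ along values for which $F$ is continuous at $\xi\pm\eta$. \hfill $\Box$

\section{Appendix: the relation of Stieltjes}

{\bf Lemma A.1.} {\it Let $p,q,\beta>0$, and let $z_1<\dots<z_n$ be the roots of $P_n^{(2q/\beta-1,\,2p/\beta-1)}(2z-1)$. Then (\ref{2.4}) holds.}

\bigskip

{\bf Proof.} Put $\gamma=2q/\beta-1$, $\delta=2p/\beta-1$ and $t_i=2z_i-1$. The polynomial $Q=P_n^{(\gamma,\delta)}$ is a multiple of $\prod_j(t-t_j)$. Evaluating (\ref{2.1}) at $t_i$ therefore gives
$$2\sum_{j\ne i}\frac1{t_i-t_j}=\frac{Q''(t_i)}{Q'(t_i)}=\frac{\gamma+1}{1-t_i}-\frac{\delta+1}{1+t_i}.$$
Substitute $t_i=2z_i-1$ and multiply by $\beta$. \hfill $\Box$

\bigskip\bigskip

\noindent{\large References}

\medskip
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

K. Aomoto (1987). Jacobi polynomials associated with Selberg integrals. SIAM J. Math. Anal. 18, 545--549.

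E. C\'epa and D. L\'epingle (1997). Diffusing particles with electrostatic repulsion. Probab. Theory Related Fields 107, 429--449.

S. Chatterjee (2007). Stein's method for concentration inequalities. Probab. Theory Related Fields 138, 305--321.

H. Dette and L. A. Imhof (2007). Uniform approximation of eigenvalues in Laguerre and Hermite $\beta$-ensembles by roots of orthogonal polynomials. Trans. Amer. Math. Soc. 359, 4999--5018.

H. Dette and J. Nagel (2009). Some asymptotic properties of the spectrum of the Jacobi ensemble. SIAM J. Math. Anal. 41, 1491--1507. arXiv:0904.4091.

K. Hermann and M. Voit (2021). Limit theorems for Jacobi ensembles with large parameters. Tunisian J. Math. 3, 843--860.

Y. Huang and A. W. Harrow (2022). Improved concentration of Laguerre and Jacobi ensembles. arXiv:2211.11203.

K. Johansson (1998). On fluctuations of eigenvalues of random Hermitian matrices. Duke Math. J. 91, 151--204.

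R. Killip and I. Nenciu (2004). Matrix models for circular ensembles. Int. Math. Res. Not. 50, 2665--2701.

R. J. Muirhead (1982). Aspects of Multivariate Statistical Theory. Wiley, New York.

L. C. G. Rogers and Z. Shi (1993). Interacting Brownian particles and the Wigner law. Probab. Theory Related Fields 95, 555--570.

G. Szeg\"o (1975). Orthogonal Polynomials. 4th ed. Amer. Math. Soc., Providence, RI.

\endgroup

\end{document}
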